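\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{The Kuramoto model on networks with a diffusion limit:\\ Twisted states and their basins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Kuramoto model (KM) on an arbitrary sequence of weighted graphs approximating a compact metric space $K$. For identical oscillators, the KM has a continuum limit if and only if the random walk on the graphs has one. With sine coupling, the limit is the heat flow of maps from $K$ to the circle. For the Sierpinski gasket this proves a conjecture of Medvedev and Mizuhara. If the walks are also smoothing and their limit is irreducible, then every homotopy class of maps from $K$ to the circle carries a stable twisted state. Moreover, every state whose phases lie locally in an arc shorter than $\pi$ converges to a twisted state, and the constant $\pi$ is optimal. The results apply to post-critically finite fractals and to generalized Sierpinski carpets in every dimension. They extend to directed graphs, phase lags, and spatially varying frequencies. We also construct a connected self-similar set on which the correspondence between homotopy classes and stable equilibria fails.
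\end{abstract}

\leftline{\small 2020 {\it Mathematical Subject Classification.\/} 34C15, 28A80, 34D06, 58E20, 60J60.}

\section{Introduction}\label{sec.intro}

This paper is about the way the shape of a large, locally coupled network determines the dynamics of the Kuramoto model (KM). On a ring, the stable equilibria are the twisted states, which are labelled by a winding number \cite{WSG}. Medvedev and Mizuhara \cite{MM1,MM2} proposed graphs approximating fractals as models of hierarchical networks. Building on work of Strichartz \cite{Str}, they proved that each homotopy class of maps from the Sierpinski gasket (SG) to the circle yields a stable equilibrium on all sufficiently fine graphs. They extended this to post-critically finite (p.c.f.) fractals under assumptions on the cycle spaces. Their argument uses finite ramification, H\"older continuity of functions of finite energy, and the gradient structure of the KM.

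This leaves three basic questions. What is the continuum limit of the dynamics? On which spaces does topology produce stable states? Which initial conditions do these states attract? For SG, the heat equation is conjectured in \cite{MM1} to be the limit. Such a limit was proved on bounded time intervals for random geometric graphs on a flat torus \cite{CGHV}; see also \cite{DFG} for twisted states on random geometric graphs in a circle. We treat all three questions for general networks, under hypotheses that involve only the random walk.

Let $K$ be a compact metric space. For each $n$, let $\Gamma_n$ be a strongly connected graph with finite vertex set $V_n\subset K$ and weights $c_n(x,y)\ge0$, not necessarily symmetric. Its edges are the pairs $(x,y)$ with $c_n(x,y)>0$. We assume that there are $\delta_n\to0$ such that every edge has length at most $\delta_n$ and every point of $K$ is within $\delta_n$ of $V_n$. No bound on the degrees is imposed.

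With $\T=\R/2\pi\Z$, the KM on $\Gamma_n$ is
\begin{equation}\label{KM}
\dot u(t,x)=\omega(x)+\sum_{y\in V_n}c_n(x,y)\,F\bigl(u(t,y)-u(t,x)\bigr),\qquad u(t,x)\in\T,\ x\in V_n .
\end{equation}
Here $\omega\in C(K)$, and $F\in C^2(\R)$ is $2\pi$-periodic with $F(0)=0$ and $F'(0)=1$. The coupling enters our results through two numbers,
\[
\lambda=F''(0),\qquad s_*=\sup\{s>0:\ rF(r)>0\text{ for }0<|r|<s\}\in(0,\pi].
\]
For $F=\sin$ we have $\lambda=0$ and $s_*=\pi$. For the phase-lag coupling $F(s)=(\sin(s+\beta)-\sin\beta)/\cos\beta$ with $|\beta|<\pi/2$, we have $\lambda=-\tan\beta$ and $s_*=\pi-2|\beta|$. We call the model \emph{classical} if $F=\sin$, $\omega=0$, and $m_n(x)c_n(x,y)$ is symmetric for some positive weights $m_n$.

We write $\|\cdot\|$ for the supremum norm, taken over $V_n$ whenever a function on $V_n$ is involved. For $\T$-valued functions it refers to the arc distance. The notation $f_n\to f$ means $\|f_n-f\|\to0$. Let $X^n$ be the random walk with jump rates $c_n(x,y)$. Denote its generator by $L_n$ and its semigroup by $P^n_t$. Our hypotheses are the following.
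\begin{description}
\item[(H1)] \emph{Convergence.} There is a Feller semigroup $(P_t)$ on $C(K)$ such that $P^n_tf\to P_tf$ for every $f\in C(K)$, uniformly for bounded $t$.
\item[(H2)] \emph{Smoothing.} For every $t>0$,
\[
\lim_{r\to0}\ \limsup_{n\to\infty}\ \max_{\dist(x,y)\le r}\ \sum_{z}\bigl|P^n_t(x,z)-P^n_t(y,z)\bigr|=0 .
\]
\item[(H3)] \emph{Irreducibility.} There is $t_0>0$ such that $P_{t_0}f>0$ on $K$ for every nonzero continuous $f\ge0$.
\end{description}

Under (H1), the walks converge in law to a process $X$ with continuous paths (Lemma~\ref{lem.paths}). For $g\in C(K,\T)$, let $W_t$ be the increment over $[0,t]$ of a continuous real lift of $s\mapsto g(X_s)$. Put $A_t=W_t+\int_0^t\omega(X_s)\,ds$ and
\begin{equation}\label{flow}
U_tg(x)=g(x)+\frac1\lambda\log\E_x e^{\lambda A_t}\quad(\lambda\ne0),\qquad
U_tg(x)=g(x)+\E_xA_t\quad(\lambda=0).
\end{equation}
On a manifold, $U_tg$ solves $\partial_tu=\Delta u+\lambda|\nabla u|^2+\omega$. For $\lambda=0$ and $\omega=0$, it is the heat flow of maps from $K$ to $\T$. The stationary points of this flow are the maps for which $W$ is a martingale, that is, the \emph{harmonic maps}.

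\begin{theorem}\label{thm.limit}
\begin{enumerate}
\item[(a)] Assume (H1). If $u^n$ solves \eqref{KM} and $u^n(0)\to g\in C(K,\T)$, then $u^n(t)\to U_tg$ uniformly for bounded $t$.
\item[(b)] Conversely, let $\omega=0$. Suppose that for every real $f\in C(K)$ the solutions starting from $f$ converge, uniformly for bounded $t$, to a continuous map on $[0,\infty)\times K$. Then (H1) holds.
\end{enumerate}
\end{theorem}

We turn to the long-time behavior. Let $[K,\T]$ be the set of homotopy classes of continuous maps. Two maps are homotopic exactly when their difference lifts to a continuous real function. For SG, the classes are the degree vectors of \cite{MM1}. A \emph{rotation} of a state is obtained by adding a constant. A solution of the form $u(x)+\Omega t$ is \emph{phase-locked}. It is \emph{linearly stable} if the linearization has a simple eigenvalue $0$ and all other eigenvalues have negative real part.

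\begin{definition}
A state $u:V_n\to\T$ is $(r,\sigma)$-coherent if, on each ball of $K$ of radius $r$, its values lie in an arc of length $\sigma$.
\end{definition}

A coherent state may wind around the holes of $K$, and its phase may jump by $\sigma$ across any edge. The main result is as follows.

\begin{theorem}\label{thm.main}
Assume (H1)--(H3).
\begin{enumerate}
\item[(a)] Each $q\in[K,\T]$ contains a map $u_q$, unique up to rotation, such that $U_tu_q=u_q+\Omega_qt$ for some $\Omega_q\in\R$.
\item[(b)] For each $q$ and all large $n$, \eqref{KM} has a linearly stable phase-locked solution $u^n_q+\Omega^n_qt$, with $u^n_q\to u_q$ and $\Omega^n_q\to\Omega_q$. We call it the $q$-twisted state.
\item[(c)] Let $g\in q$ and $\rho<s_*/2$. For all large $n$, every solution with $\|u(0)-g\|\le\rho$ converges exponentially to a rotation of the $q$-twisted state.
\item[(d)] Let $r>0$ and $\sigma<s_*$. For all large $n$, every solution with an $(r,\sigma)$-coherent initial state converges to a rotation of a twisted state. In particular, every $(r,\sigma)$-coherent phase-locked solution is a rotation of a twisted state.
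\item[(e)] If $u^n(0)\to g\in C(K,\T)$, then $\sup_{t\ge0}\inf_{c\in\T}\|u^n(t)-U_tg-c\|\to0$.
\end{enumerate}
In the classical case $\Omega^n_q=\Omega_q=0$, the map $u_q$ is harmonic, and (e) holds with $c=0$.
\end{theorem}

\begin{remark}
In the classical case, the bounds $\rho<\pi/2$ and $\sigma<\pi$ are optimal on every network with at least two vertices. Indeed, any nonconstant state with values $\pm\pi/2$ is an unstable equilibrium. Hypothesis (H2) is also necessary for the smoothing property behind (c) and (d); see Remark~\ref{rem.H2}.
\end{remark}

We verify the hypotheses for every p.c.f.\ fractal with a regular harmonic structure, with no assumption on its cycles (Theorem~\ref{thm.pcf}). This proves the conjecture of \cite{MM1}. We then obtain twisted states and their basins on all generalized Sierpinski carpets, including the Menger sponge (Theorem~\ref{thm.carpet}). These sets are infinitely ramified, and on some of them functions of finite energy need not be continuous. Self-similarity by itself is not enough: Theorem~\ref{thm.fail} gives a connected self-similar set with homotopy classes that carry no twisted state. We make no claim about states with vortices at the scale of the mesh, such as those obtained by choosing all phases independently and uniformly.

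The proofs compare \eqref{KM} with the exactly solvable models whose coupling is $(e^{\mu s}-1)/\mu$. Taking $\mu$ near $\lambda$ identifies the limit. Taking $|\mu|$ large gives smoothing all the way up to $s_*$. Several ingredients have precedents. The Cole--Hopf transformation was applied formally to oscillator lattices in \cite{SSK}, and continuum limits of chains with non-odd coupling were studied in \cite{KE}. Convergence of monotone schemes by comparison goes back to \cite{BS}, and it gives the deterministic KPZ equation for growth models on $\Z^d$ \cite{Cha,CS}. Those arguments use smooth test functions, which are not available here. Exponential substitutions are classical for equations with quadratic growth in the gradient \cite{LSU}. Part (d) is a local version of the classical fact that identical oscillators confined to an open half circle synchronize \cite{DB}. Finally, stability and uniqueness within a winding class are well understood for states that are already known to exist and to have small increments \cite{Erm,JHSB}.

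Section~\ref{sec.flow} studies the flow \eqref{flow}. Section~\ref{sec.barrier} proves Theorem~\ref{thm.limit}. Section~\ref{sec.smooth} establishes the smoothing property, and Section~\ref{sec.proof} completes the proof of Theorem~\ref{thm.main}. Sections~\ref{sec.pcf}--\ref{sec.fail} deal with fractals.

\section{The flow of maps from $K$ to the circle}\label{sec.flow}

Fix $g\in C(K,\T)$ and write states as $u=g+w$ with $w$ real. For large $n$ and each edge $(x,y)$, let $\alpha(x,y)\in(-1,1)$ be the representative of $g(y)-g(x)$. Then $\max|\alpha|\to0$. With $Dw(x,y)=\alpha(x,y)+w(y)-w(x)$, the KM becomes
\begin{equation}\label{KMw}
\dot w(x)=\omega(x)+\sum_yc_n(x,y)F(Dw(x,y)).
\end{equation}
Let $W^n_t$ be the sum of $\alpha$ over the jumps of $X^n$ up to time $t$, and let $A^n_t=W^n_t+\int_0^t\omega(X^n_s)\,ds$. For $\mu\in\R$ define
\[
F_\mu(s)=\int_0^se^{\mu r}dr,\qquad
S^{n,\mu}_tw(x)=\frac1\mu\log\E_x\exp\mu\bigl(w(X^n_t)+A^n_t\bigr).
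\]
For $\mu=0$, the second expression is read as $\E_x(w(X^n_t)+A^n_t)$. By the Feynman--Kac formula, $z=\exp(\mu S^{n,\mu}_tw)$ solves
\begin{equation}\label{linear}
\dot z(x)=\mu\omega(x)z(x)+\sum_yc_n(x,y)\bigl(e^{\mu\alpha(x,y)}z(y)-z(x)\bigr).
\end{equation}
Hence $S^{n,\mu}_tw$ solves \eqref{KMw} with $F_\mu$ in place of $F$. This is also true for $\mu=0$.

Define $S^\mu_t$ on $C(K)$ in the same way from $(X,A)$, and put $S_t=S^\lambda_t$. By the Markov property, $S_t$ is a semigroup. It preserves order and commutes with the addition of constants, so it does not expand $\|\cdot\|$. Replacing $g$ by $g+f$ adds $f(X_t)-f(X_0)$ to $A_t$. Therefore
\[
U_t(g+f)=g+S_tf .
\]

\begin{lemma}\label{lem.paths}
Assume (H1). If $x_n\in V_n$ and $x_n\to x$, then $(X^n,A^n)$ started at $x_n$ converges in law to $(X,A)$ started at $x$. The limit has continuous paths. For all $M,T>0$,
\begin{equation}\label{expmom}
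\limsup_{n\to\infty}\ \max_{x\in V_n}\ \E_x\exp\Bigl(M\sup_{t\le T}|A^n_t|\Bigr)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Convergence of the semigroups to a Feller semigroup implies convergence in law in the Skorokhod space \cite[Ch.~4, Theorem~2.11]{EK}. The jumps are at most $\delta_n$, so the limit is continuous. By the Skorokhod representation, we may assume that $X^n\to X$ locally uniformly. Then $W^n-W$ starts at $0$, has jumps of size $o(1)$, and is locally uniformly close to $2\pi\Z$. So it tends to $0$ locally uniformly, and $A^n\to A$.

Choose $r>0$ such that $g$ maps every closed ball of radius $2r$ into an arc of length $1$. Let $T_0=0$, and let $T_{k+1}$ be the first time after $T_k$ at which $\dist(X^n_t,X^n_{T_k})>r$. If $\delta_n\le r$, then
\[
\sup_{t\le T}|W^n_t|\le1+\#\{k\ge1:T_k\le T\}.
\]
The first part of the lemma and compactness of $K$ give
\[
\lim_{\tau\to0}\limsup_n\max_x\Prob_x(T_1\le\tau)=0.
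\]
Thus there is $\beta>0$ with $\max_x\E_xe^{-\beta T_1}\le e^{-M-1}$ for all large $n$. By the strong Markov property, $\Prob_x(T_k\le T)\le e^{\beta T}e^{-(M+1)k}$. Since $\omega$ is bounded, \eqref{expmom} follows.
\end{proof}

\begin{lemma}\label{lem.conv}
Assume (H1), and let $f\in C(K)$. Then $S^\mu_tf(x)$ is continuous in $(\mu,t,x)$, and $S^{n,\mu}_tf\to S^\mu_tf$ uniformly for bounded $\mu$ and $t$. Moreover, for every $\mu$,
\begin{equation}\label{short}
\lim_{\tau\to0}\ \limsup_{n\to\infty}\ \max_{x\in V_n}\ \E_x\Bigl|e^{\mu(f(X^n_\tau)-f(x)+A^n_\tau)}-1\Bigr|=0,
\end{equation}
and $\sup_x\E_x|e^{\mu A_\tau}-1|\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Let $(\mu_n,t_n,x_n)\to(\mu,t,x)$. By Lemma~\ref{lem.paths}, $f(X^n_{t_n})+A^n_{t_n}$ converges in law to $f(X_t)+A_t$, and all its exponential moments are bounded. So the cumulant generating functions converge locally uniformly, together with their derivatives. This gives $S^{n,\mu_n}_{t_n}f(x_n)\to S^\mu_tf(x)$. Convergence along all such sequences implies both continuity of the limit and uniform convergence on compact sets. The same convergence in law, with $t=0$, gives \eqref{short}. The last assertion follows from \eqref{short} with $f=0$ by passing to the limit in $n$.
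\end{proof}

\begin{lemma}\label{lem.profile}
Assume (H1)--(H3). There are $f_*\in C(K)$ and $\Omega\in\R$ such that $S_tf_*=f_*+\Omega t$. Let
\[
N(f)=\inf_{c\in\R}\|f-f_*-c\| .
\]
Then $N(S_tf)$ is nonincreasing in $t$ and tends to $0$, uniformly on each set $\{f:N(f)\le C\}$.
\end{lemma}

\begin{proof}
The operators $Q_th(x)=\E_x[e^{\lambda A_t}h(X_t)]$ form a semigroup on $C(K)$, bounded on bounded time intervals. By (H1) and (H2), $P_\tau$ maps the unit ball to an equicontinuous family, so $P_\tau$ is compact for $\tau>0$. By Lemma~\ref{lem.conv}, $Q=Q_{t_0}$ is the norm limit of $P_\tau Q_{t_0-\tau}$ as $\tau\to0$. Hence $Q$ is compact. It is strongly positive by (H3).

By the Krein--Rutman theorem \cite[Theorem~19.3]{Dei}, the spectral radius $\varrho$ of $Q$ is a simple eigenvalue with an eigenfunction $\psi>0$, and the rest of the spectrum has smaller modulus. Thus $\varrho^{-k}Q^k$ converges in norm to $h\mapsto\ell(h)\psi$, where $\ell$ is a nonzero positive functional.

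If $\lambda\ne0$, then $S_{kt_0}f=\lambda^{-1}\log Q^ke^{\lambda f}$. Modulo constants, this converges to $f_*=\lambda^{-1}\log\psi$, uniformly for bounded $f$. If $\lambda=0$, then $\psi$ is constant, and $S_{t_0}$ induces an affine map of $C(K)/\R$ whose linear part has spectral radius less than $1$. In both cases, $S_{t_0}$ has a unique fixed point $f_*$ in $C(K)/\R$, and it attracts bounded sets uniformly.

Since $S_t$ commutes with $S_{t_0}$, we have $S_tf_*=f_*+a(t)$ for a constant $a(t)$. The function $a$ is continuous and additive, so $a(t)=\Omega t$. Finally, $N(S_tf)$ is nonincreasing because $S_t$ does not expand $\|\cdot\|$.
\end{proof}

This proves Theorem~\ref{thm.main}(a), with $u_q=g+f_*$ and $\Omega_q=\Omega$ for the class $q$ of $g$.

\section{Exponential barriers and the continuum limit}\label{sec.barrier}

The function $F_\mu(s)$ is increasing in $s$ and nondecreasing in $\mu$.

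\begin{lemma}\label{lem.F}
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is $a>0$ such that $F_{\lambda-\eta}\le F\le F_{\lambda+\eta}$ on $[-a,a]$.
\item[(b)] For every $s_0<s_*$ there is $M>0$ such that $F_{-M}\le F\le F_M$ on $[-s_0,s_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $F_{\lambda\pm\eta}(s)-F(s)=\pm\eta s^2/2+o(s^2)$. For (b), take $a<s_0$ from (a) with $\eta=1$. On $[-a,a]$, any $M\ge|\lambda|+1$ works. On $[a,s_0]$, the function $F$ is bounded and has a positive minimum, while $F_{-M}\le1/M$ and $F_M\to\infty$ uniformly as $M\to\infty$. The interval $[-s_0,-a]$ is treated symmetrically.
\end{proof}

\begin{lemma}\label{lem.sandwich}
Let $s_0$ and $M$ be as in Lemma~\ref{lem.F}(b). If $w$ solves \eqref{KMw} and $|Dw|\le s_0$ on all edges during $[0,t]$, then
\[
S^{n,-M}_tw(0)\le w(t)\le S^{n,M}_tw(0).
\]
\end{lemma}

\begin{proof}
For $\mu=\pm M$, the function $e^{\mu w}$ is a subsolution of \eqref{linear}. The matrix of \eqref{linear} has nonnegative off-diagonal entries, so subsolutions lie below solutions with the same initial data.
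\end{proof}

Lemma~\ref{lem.sandwich} does not require $F$ to be monotone. Neither does the next estimate.

\begin{theorem}\label{thm.tube}
Assume (H1). Let $f\in C(K)$ and $0\le\rho<s_*/2$. If $w^n$ solves \eqref{KMw} and $\limsup_n\|w^n(0)-f\|\le\rho$, then for every $T$,
\[
\limsup_{n\to\infty}\ \max_{t\le T}\ \|w^n(t)-S_tf\|\le\rho .
\]
\end{theorem}

\begin{proof}
Fix $2\rho<s_1<s_0<s_*$. For $\eta>0$ set
\[
v^\pm(t)=S^{n,\lambda\pm\eta}_tf\pm(\rho+\eta+\eta t).
\]
By Lemma~\ref{lem.conv}, we can take $\eta$ so small that $v^+-v^-\le s_1$ on $[0,T]$ for all large $n$. The functions $v^\pm$ converge uniformly to continuous functions on $[0,T]\times K$. Hence $Dv^\pm\to0$ uniformly over the edges and over $t\le T$. Take $a<s_0$ from Lemma~\ref{lem.F}(a), and let $\kappa>0$ be the minimum of $|F(s)|$ for $a\le|s|\le s_0$. For large $n$ we have
\[
|Dv^\pm|\le\min(a,s_0-s_1),\qquad |F_{\lambda\pm\eta}(Dv^\pm)|\le\kappa,\qquad v^-(0)<w^n(0)<v^+(0).
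\]

We claim that $v^-<w^n<v^+$ on $[0,T]$. Otherwise, consider the first time of contact, and suppose that $w^n=v^+$ at a vertex $x$. At that time $0\le v^+-w^n\le s_1$ at all vertices. So on each edge $(x,y)$,
\[
-s_0\le Dw^n\le Dv^+\le a .
\]
If $Dw^n\ge-a$, then $F(Dw^n)\le F_{\lambda+\eta}(Dw^n)\le F_{\lambda+\eta}(Dv^+)$. If $Dw^n<-a$, then $F(Dw^n)\le-\kappa\le F_{\lambda+\eta}(Dv^+)$. Summing over $y$ gives $\dot w^n(x)\le\dot v^+(x)-\eta$. This is impossible at a first contact. Contact with $v^-$ is excluded in the same way.

It remains to let $n\to\infty$ and then $\eta\to0$, using Lemma~\ref{lem.conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.limit}]
Part (a) is Theorem~\ref{thm.tube} with $f=0$ and $\rho=0$.

For (b), take $g=0$, so that $A^n=0$. Fix $s_0$ and $M$ as in Lemma~\ref{lem.F}(b). Let $2\eps<s_0$, and let $w^n_\eps$ be the solution starting from $\eps f_n$, where $\|f_n\|\le1$. As long as $|Dw^n_\eps|\le s_0$, Lemma~\ref{lem.sandwich} gives $\|w^n_\eps\|\le\eps$, and hence $|Dw^n_\eps|\le2\eps<s_0$. By continuity, that lemma applies for all times. Hoeffding's lemma states that $\log\E e^{\mu Y}\le\mu\E Y+\mu^2\eps^2/2$ when $|Y|\le\eps$. Therefore
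\begin{equation}\label{linearize}
\|\eps^{-1}w^n_\eps(t)-P^n_tf_n\|\le M\eps/2\qquad\text{for all $n$ and $t$.}
\end{equation}

Now take $f_n=f\in C(K)$. By assumption, $\eps^{-1}w^n_\eps$ converges to a continuous function $h_\eps$ on $[0,\infty)\times K$. By \eqref{linearize}, the family $h_\eps$ is uniformly Cauchy as $\eps\to0$, and $P^n_tf$ converges to its limit, uniformly for bounded $t$. Call this limit $P_tf$. The operators $P_t$ are linear and positive, preserve constants, and form a semigroup. Joint continuity of $P_tf(x)$ gives strong continuity. This is (H1).
\end{proof}

\begin{remark}
On a closed manifold, (H1) holds whenever $L_nf\to\Delta f$ for all smooth $f$, by the Trotter--Kato theorem \cite[Ch.~1, Theorem~6.1]{EK}. So Theorem~\ref{thm.limit}(a) applies to every uniformly consistent graph Laplacian, with merely continuous initial data. Strong connectivity of $\Gamma_n$ was not used in the proof, so pinned vertices are allowed as well.
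\end{remark}

\section{Smoothing below the threshold $s_*$}\label{sec.smooth}

A sequence $f_n:V_n\to\R$ is \emph{asymptotically equicontinuous} if
\[
\lim_{r\to0}\limsup_n\max_{\dist(x,y)\le r}|f_n(x)-f_n(y)|=0.
\]
By the Arzel\`a--Ascoli argument, a bounded sequence with this property has a subsequence converging to a function in $C(K)$. Hypothesis (H2) says precisely that $P^n_tf_n$ has this property whenever $t>0$ and $\|f_n\|\le1$. We show that the KM inherits it.

\begin{theorem}\label{thm.smooth}
Assume (H1) and (H2). Let $f\in C(K)$ and $\rho<s_*/2$. If $w^n$ solves \eqref{KMw} and $\limsup_n\|w^n(0)-f\|\le\rho$, then for every $t>0$ a subsequence of $w^n(t)$ converges to a function in $C(K)$.
\end{theorem}

\begin{proof}
We may assume $\rho>0$. Fix $s_0\in(2\rho,s_*)$ and take $M$ from Lemma~\ref{lem.F}(b). Define
\[
\Psi(s)=\frac1M\log\cosh(Ms),\qquad \rho_0=\rho,\qquad \rho_{k+1}=\frac{\rho_k+\Psi(\rho_k)}2 .
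\]
Since $\Psi$ is continuous and $0<\Psi(s)<s$ for $s>0$, the numbers $\rho_k$ decrease to $0$. Call a sequence \emph{$\rho_k$-regular} if its distance to some fixed continuous function has upper limit at most $\rho_k$. By Theorem~\ref{thm.tube}, this property persists forward in time.

\emph{Claim.} If $w^n(0)$ is $\rho_k$-regular, then there are arbitrarily small $\tau>0$ such that a subsequence of $w^n(\tau)$ is $\rho_{k+1}$-regular.

Write $w^n(0)=h+\xi_n$ with $h\in C(K)$ and $\limsup_n\|\xi_n\|\le\rho_k$. By Theorem~\ref{thm.tube}, $|Dw^n|\le s_0$ during $[0,1]$ for large $n$, so Lemma~\ref{lem.sandwich} applies. For $\mu=\pm M$,
\[
S^{n,\mu}_\tau w^n(0)(x)=h(x)+\frac1\mu\log\E_x\Bigl[e^{\mu(h(X^n_\tau)-h(x)+A^n_\tau)}\,e^{\mu\xi_n(X^n_\tau)}\Bigr].
\]
Let $\eps=\rho_{k+1}-\Psi(\rho_k)>0$. The functions $\xi_n$ are bounded. So \eqref{short} shows that, for each sufficiently small $\tau$ and all large $n$,
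\begin{equation}\label{two-sided}
h-\frac1M\log P^n_\tau e^{-M\xi_n}-\eps\ \le\ w^n(\tau)\ \le\ h+\frac1M\log P^n_\tau e^{M\xi_n}+\eps .
\end{equation}
By (H2), along a subsequence $P^n_\tau e^{\pm M\xi_n}\to p_\pm$, where $p_\pm\in C(K)$ are positive. Since $e^{M\xi_n}+e^{-M\xi_n}\le2\cosh(M\|\xi_n\|)$, we get
\[
\sqrt{p_+p_-}\le\frac{p_++p_-}2\le\cosh(M\rho_k).
\]
The midpoint of the two bounds in \eqref{two-sided} converges to the continuous function $h+\frac1{2M}\log(p_+/p_-)$. Half of their difference converges to
\[
\frac1{2M}\log(p_+p_-)+\eps\le\Psi(\rho_k)+\eps=\rho_{k+1}.
\]
This proves the claim.

Apply the claim successively, with time steps $\tau_k<2^{-k-1}t$, and pass to a diagonal subsequence. Along it, $w^n(t)$ is $\rho_k$-regular for every $k$. It is therefore bounded and asymptotically equicontinuous.
\end{proof}

\begin{remark}\label{rem.H2}
Conversely, let $\omega=0$ and $g=0$. Suppose that $w^n(t)$ is asymptotically equicontinuous for all initial data in some fixed ball $\|w^n(0)\|\le\eps_0$. Letting $\eps\to0$ in \eqref{linearize} shows that $P^n_tf_n$ is asymptotically equicontinuous whenever $\|f_n\|\le1$. Thus, under (H1), the KM is smoothing if and only if (H2) holds.
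\end{remark}

\section{The proof of Theorem~\ref{thm.main}}\label{sec.proof}

Fix a class $q$ and a reference map $g\in q$. Every other map in $q$ has the form $g+f$ with $f\in C(K)$. Let $f_*$, $\Omega$ and $N$ be as in Lemma~\ref{lem.profile}. We use $N$ also for functions on $V_n$.

\begin{lemma}\label{lem.entry}
Let $f\in C(K)$, $\rho<s_*/2$ and $\eps>0$. There are $T$ and $n_0$ such that, for $n\ge n_0$, every solution of \eqref{KMw} with $\|w(0)-f\|\le\rho$ satisfies $N(w(t))\le\eps$ for all $t\ge T$.
\end{lemma}

\begin{proof}
We may assume $\eps<s_*/2$. By Lemma~\ref{lem.profile}, there is $T\ge1$ such that $N(S_th)\le\eps/2$ whenever $t\ge T-1$ and $N(h)\le N(f)+\pi$.

We claim that, for large $n$, the bound $N(w(t))\le\eps$ holds on $[T,2T]$ for every solution with either $\|w(0)-f\|\le\rho$ or $N(w(0))\le\eps$. Otherwise there is a sequence of counterexamples $w^n$. After passing to a subsequence and subtracting constants, they all start within $\rho$ of $f$, or they all start within $\eps$ of $f_*$. By Theorem~\ref{thm.smooth}, along a further subsequence $w^n(1)\to h\in C(K)$. By Theorem~\ref{thm.tube}, $N(h)\le N(f)+\pi$. The same theorem with $\rho=0$ gives $w^n(t)\to S_{t-1}h$ uniformly on $[1,2T]$. This contradicts the choice of $T$.

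Applying the claim again at the times $T,2T,\dots$ proves the lemma.
\end{proof}

\noindent{\bf Existence, stability and basins.}
Choose $a>0$ such that $1/2\le F'\le2$ on $[-a,a]$, and let $\mathcal C_n=\{w:N(w)\le a/4\}$. For large $n$ we have $|Df_*|\le a/2$, so $|Dw|\le a$ on $\mathcal C_n$. Let $\xi$ be the difference of two solutions that remain in $\mathcal C_n$, or the time derivative of one such solution. Then
\begin{equation}\label{markov}
\dot\xi(x)=\sum_yb(t,x,y)\bigl(\xi(y)-\xi(x)\bigr),\qquad \tfrac12c_n\le b\le2c_n .
\end{equation}
Thus $\max\xi$ does not increase and $\min\xi$ does not decrease. Since $\Gamma_n$ is strongly connected, the unit-time transition matrices of \eqref{markov} have all entries bounded below, uniformly in time. Hence $\xi$ converges exponentially to a constant.

By Lemma~\ref{lem.entry}, for large $n$ the solution starting from $f_*$ eventually remains in $\mathcal C_n$. Taking $\xi=\dot w$, we see that this solution converges modulo constants to some $w^n_*\in\mathcal C_n$, at which the vector field equals a constant $\Omega^n$. So $w^n_*+\Omega^nt$ is a phase-locked solution. Its linearization is the generator of an irreducible Markov chain, which gives linear stability.

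Lemma~\ref{lem.entry}, with arbitrarily small $\eps$, shows that $N(w^n_*)\to0$. After adding constants, $w^n_*\to f_*$. Theorem~\ref{thm.tube} at $t=1$ then gives $\Omega^n\to\Omega$. This proves (b), with $u^n_q=g+w^n_*$ and $\Omega^n_q=\Omega^n$.

By Lemma~\ref{lem.entry}, for large $n$ any solution $w$ starting within $\rho$ of $f$ eventually remains in $\mathcal C_n$. Applying \eqref{markov} to $\xi=w-w^n_*-\Omega^nt$ proves (c).

\medskip\noindent{\bf Coherent states.}
Let $\sigma/2<\rho<s_*/2$, and fix a finite $(\rho-\sigma/2)$-net $\Theta\subset\T$. Take a partition of unity $(\phi_j)$ subordinate to a finite cover of $K$ by balls $B(x_j,r/2)$. Let $\delta_n<r/2$, and let $u$ be $(r,\sigma)$-coherent. For each $j$, choose $\theta_j\in\Theta$ within $\rho$ of all values of $u$ on $B(x_j,r)$.

Given $z\in K$, take a vertex $y$ with $\dist(y,z)<r/2$, choosing $y=z$ if $z\in V_n$. All $\theta_j$ with $\phi_j(z)>0$ are within $\rho<\pi/2$ of $u(y)$. Therefore
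\[
g_u(z)=\arg\sum_j\phi_j(z)e^{i\theta_j}
\]
is well defined and continuous on $K$, and $\|u-g_u\|\le\rho$. The maps $g_u$ belong to a finite set that does not depend on $n$. Applying (c) to each of them proves (d).

\medskip\noindent{\bf Uniformity in time.}
Let $w^n(0)\to f$ and $\eps>0$. Lemmas~\ref{lem.profile} and~\ref{lem.entry} give $T$ such that $N(S_tf)\le\eps$ and $N(w^n(t))\le\eps$ for $t\ge T$ and large $n$. On $[0,T]$ we use Theorem~\ref{thm.tube}. This proves (e).

In the classical case, $\sum_xm_n(x)w(x)$ is conserved. So $\Omega^n=0$, hence $\Omega=0$, and $u_q$ is harmonic. Take $\eps\le a/4$ and $T$ as above, and choose $c$ with $\|S_Tf-f_*-c\|\le\eps$. Then $\|w^n(T)-w^n_*-c\|\le\eps+o(1)$. Both bounds persist for $t\ge T$: the first because $S_t$ does not expand the norm, and the second by \eqref{markov}. Thus $\sup_{t\ge0}\|w^n(t)-S_tf\|\le2\eps+o(1)$, which completes the proof. \qed

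\section{The KM on post-critically finite fractals}\label{sec.pcf}

Let $K$ be a connected p.c.f.\ self-similar set with a regular harmonic structure. Denote its vertex sets by $V_n$ and its energies by
\[
\cE_n(f)=\sum_{\{x,y\}}C_n(x,y)(f(x)-f(y))^2 .
\]
We use the following facts from \cite{Kig}. The energies $\cE_n(f)$ increase to a form $\cE(f)$ whose domain is dense in $C(K)$. The resistance metric $R$ induces the topology of $K$, and
\begin{equation}\label{resist}
|f(x)-f(y)|^2\le R(x,y)\,\cE_n(f),\qquad x,y\in V_n .
\end{equation}
For a self-similar probability measure $m$, the form $\cE$ on $L^2(m)$ defines the Neumann Laplacian $\Delta$, which generates a Feller semigroup.

Let $m_n$ be positive probability weights on $V_n$ converging weakly to $m$, and set $c_n(x,y)=C_n(x,y)/m_n(x)$. For SG with uniform $m_n$, the classical KM is then the model of \cite{MM1,MM2}, with phases rescaled by $2\pi$ and time accelerated by a constant multiple of $|V_n|$. This acceleration is needed for a nontrivial limit. Write
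\[
\cJ_n(u)=\sum_{\{x,y\}}C_n(x,y)\bigl(1-\cos(u(x)-u(y))\bigr).
\]

\begin{theorem}\label{thm.pcf}
Hypotheses (H1)--(H3) hold with $P_t=e^{t\Delta}$, so Theorems~\ref{thm.limit} and~\ref{thm.main} apply. Moreover, for every $J$ and all large $n$, every solution with $\cJ_n(u(0))\le J$ converges to a rotation of a twisted state.
\end{theorem}

\begin{proof}
For $f\in C(K)$, the function $h_n=(I-L_n)^{-1}f$ minimizes $\cE_n(h)+\|h-f\|^2_{L^2(m_n)}$. So $\cE_n(h_n)\le\|f\|^2$, and $\|h_n\|\le\|f\|$ by the maximum principle. By \eqref{resist}, the sequence $h_n$ is asymptotically equicontinuous. If $h_n\to h$ along a subsequence, then for each $k$,
\[
\cE_k(h)=\lim\cE_k(h_n)\le\liminf\cE_n(h_n).
\]
Since also $\cE_n\le\cE$, the limit $h$ minimizes $\cE(h)+\|h-f\|^2_{L^2(m)}$. Hence $h_n\to(I-\Delta)^{-1}f$, and (H1) follows from the Trotter--Kato theorem.

The spectral theorem gives $\cE_n(P^n_tf)\le\|f\|^2/t$. Together with \eqref{resist}, this is (H2).

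Let $\bar R=\max R$. Let $\varphi_k$ be the nonconstant orthonormal eigenfunctions of $-L_n$ in $L^2(m_n)$, with eigenvalues $\kappa_k$. Applying \eqref{resist} to the mean-zero function $\sum_k\varphi_k(x)\varphi_k/\kappa_k$ gives $\sum_k\varphi_k(x)^2/\kappa_k\le\bar R$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\frac{P^n_t(x,y)}{m_n(y)}-1\Bigr|\le\bar R\,\sup_{\kappa>0}\kappa e^{-\kappa t}=\frac{\bar R}{et}.
\]
Thus $P_{\bar R}f\ge(1-1/e)\int f\,dm$ for $f\ge0$, which is (H3).

Finally, \eqref{resist} applied to $\cos u$ and $\sin u$ gives
\[
|e^{iu(x)}-e^{iu(y)}|^2\le2R(x,y)\cJ_n(u).
\]
So all states with $\cJ_n\le J$ are $(r,s_*/2)$-coherent for some $r=r(J)$, and Theorem~\ref{thm.main}(d) applies.
\end{proof}

\begin{remark}
The harmonic maps with free boundary conditions in \cite{MM2} satisfy $\sum_yC_n(x,y)\alpha(x,y)=0$ at every vertex for large $n$. They are therefore stationary for the heat flow, and they coincide with the maps $u_q$ up to rotation.

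The heat equation is also the limit when the phases on $V_0$ are pinned. To verify (H1) for the walks stopped at $V_0$, repeat the first paragraph of the proof with $f$ of finite energy and with the constraint $h=f$ on $V_0$. In this case $\cE_n(h_n)\le\cE(f)$.
\end{remark}

\section{The KM on Sierpinski carpets}\label{sec.carpet}

Let $K\subset[0,1]^d$, $d\ge2$, be a generalized Sierpinski carpet in the sense of \cite[Section~2.2]{BBKT}. It is obtained by repeatedly dividing cubes into $b^d$ equal subcubes and retaining a fixed pattern. The pattern is symmetric, connected and non-diagonal, and it includes the edges of the cube. Let $d_f$ and $d_w$ be the Hausdorff and walk dimensions of $K$. The vertices of $\Gamma_n$ are the retained cubes of level $n$, each represented by its corner nearest to the origin. We put $c_n=b^{nd_w}$ for cubes sharing a face, and $c_n=0$ otherwise.

Let $G$ be the corresponding graph of unit cubes of the unbounded carpet, and let $Y$ be the walk on $G$ with unit rate along each edge. A ball of radius $R\ge1$ in $G$ contains at least $cR^{d_f}$ vertices. We use two consequences of the sub-Gaussian estimates of Barlow and Bass \cite{BB1}:
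\begin{align}
\Prob_x(|Y_t-x|>R)&\le CtR^{-d_w}&&(t>0,\ R\ge1),\label{tail}\\
\Prob_x(Y_t=y)&\ge c\,t^{-d_f/d_w}&&(t\ge1,\ |x-y|\le t^{1/d_w}).\label{lower}
\end{align}
The estimates of \cite{BB1} are stated for the simple random walk. They pass to $Y$ by their stability under bounded changes of weights and by the standard passage to continuous time \cite{BB2,Bar}.

\begin{theorem}\label{thm.carpet}
Every subsequence of $(\Gamma_n)$ has a further subsequence satisfying (H1)--(H3). Consequently, along the full sequence, each $q\in[K,\T]$ has a linearly stable twisted state $u^n_q+\Omega^n_qt$ for all large $n$, and parts (c) and (d) of Theorem~\ref{thm.main} hold. The sequence $(u^n_q)$ is precompact, and each of its limit points is the map $u_q$ of a limiting diffusion.
\end{theorem}

\begin{proof}
Fold $G$ onto the block $[0,b^n]^d$ by reflections in the hyperplanes $x_i\in b^n\Z$. By symmetry of the pattern, each nonempty block is mapped isomorphically onto $\Gamma_n$. An edge joining two blocks is collapsed to a point. So the folded walk, rescaled in space and time, is $X^n$. Folding does not increase distances or total variation distances. Hence \eqref{tail} and \eqref{lower} give constants $C,\kappa,t_0>0$ with the following properties. For fixed $r,\tau>0$ and all large $n$,
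\begin{enumerate}
\item[(i)] $\Prob_x(|X^n_t-x|>r)\le Ctr^{-d_w}$ for all $x$ and $t$;
\item[(ii)] $\sum_z\min\{P^n_\tau(x,z),P^n_\tau(y,z)\}\ge\kappa$ whenever $|x-y|\le\tau^{1/d_w}/2$;
\item[(iii)] $P^n_{t_0}(x,y)\ge\kappa/|V_n|$ for all $x,y$.
\end{enumerate}

Let $\gamma_r(t)$ be the upper limit in (H2), and let $\gamma(t)=\lim_{r\to0}\gamma_r(t)\le2$. These functions are nonincreasing in $t$. Start two walks at sufficiently close points. By (ii), their positions at time $\tau$ can be coupled to agree with probability at least $\kappa$. By (i), these positions are within $3r$ of each other except with probability at most $2C\tau r^{-d_w}$. So for $0<t<t'$ and $\tau<t'-t$,
\[
\gamma(t')\le\gamma(t+\tau)\le(1-\kappa)\gamma_{3r}(t)+4C\tau r^{-d_w}.
\]
Let $\tau\to0$ and then $r\to0$. This gives $\gamma(t')\le(1-\kappa)\gamma(t)$ for all $0<t<t'$. Inserting arbitrarily many intermediate times shows that $\gamma=0$. This is (H2).

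For $f\in C(K)$, property (i) makes $\|P^n_{t+s}f-P^n_tf\|\le\|P^n_sf-f\|$ small for small $s$ and large $n$. Together with (H2), this shows that $P^n_tf(x)$ is asymptotically equicontinuous in $(t,x)\in[0,\infty)\times K$. A diagonal argument over a countable dense set of functions $f$ yields (H1) along a subsequence. The uniform measures on $V_n$ converge to a measure of full support, so (iii) gives (H3).

Finally, fix a map in each class $q$. Define the $q$-twisted state on $\Gamma_n$ as the phase-locked solution to which the solution starting from this map converges. By Theorem~\ref{thm.main}, every subsequence has a further subsequence along which this state exists and is linearly stable, and along which (c) and (d) hold for given $g,\rho,r,\sigma$. So each of these statements can fail for only finitely many $n$. The last assertion follows from Theorem~\ref{thm.main}(b).
\end{proof}

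For the planar carpet and the Menger sponge, $[K,\T]$ is infinite. So the number of stable equilibria of the classical KM, counted up to rotation, tends to infinity. We do not need, and do not prove, that the limiting diffusion is independent of the subsequence; see \cite{BBKT,CC} for results of that kind.

\section{A self-similar set where the correspondence fails}\label{sec.fail}

Let $I=\{0,1,2,3\}$. Obtain $B\subset I^3$ by removing from $I^3$ the point $(3,3,3)$ and the six points of $\{1,2\}^3$ other than $(1,1,1)$ and $(2,2,2)$. Define
\[
\mathcal D=(I^3\times\{0\})\cup(\{(0,0,0)\}\times I)\cup(B\times\{2\}),
\]
and let $K\subset[0,1]^4$ be the compact set with
\[
K=\bigcup_{p\in\mathcal D}K_p,\qquad K_p=\tfrac14(K+p).
\]
The set $K$ contains the cube $[0,1]^3\times\{0\}$ and the segment $\{(0,0,0)\}\times[0,1]$. The set $B$ is connected in the lattice $\Z^3$. So the intersection graph of the cells $K_p$ is connected, and $K$ is connected by Hata's criterion \cite{Hata}. Let $\Gamma_n$ be the intersection graph of the cells of level $n$, with equal weights on all edges. Each cell is represented by the corner of its cube nearest to the origin.

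\begin{theorem}\label{thm.fail}
There is $g\in C(K,\T)$ such that, for every integer $k\ne0$, no sequence of equilibria of the classical KM on $\Gamma_n$ converges to a map homotopic to $kg$.
\end{theorem}

\begin{proof}
Let $K'=K_{(1,1,1,2)}$, $K''=K_{(2,2,2,2)}$ and $z=(\frac12,\frac12,\frac12,\frac12)$. The only digit in $\mathcal D$ beginning with $(3,3,3)$ is $(3,3,3,0)$. Hence $K'\cap K''=\{z\}$. No other cell of level one contains $z$. Exactly one edge $e_n=(x_n,y_n)$ of $\Gamma_n$ leads from a cell in $K'$ to a cell in $K''$.

Choose $\phi\in C(K)$ with $\phi(z)=1$ whose support meets no cell of level one other than $K'$ and $K''$. Put $g=2\pi\phi$ on $K'$ and $g=0$ on all other cells of level one. This is a continuous map into $\T$. Define the real function $\tilde g$ on $V_n$ by the same formulas, according to the cell of level one in which the cell of the vertex lies. For large $n$, $\alpha(x,y)=\tilde g(y)-\tilde g(x)$ on all edges except $e_n$, where
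\[
\alpha(e_n)=\tilde g(y_n)-\tilde g(x_n)+2\pi.
\]

For each $p\in B\times\{2\}$, consider the cells of level $n$ in $K_p$ whose later digits all lie in $I^3\times\{0\}$. They contain, as a subgraph, a cubic box of $\Z^3$. The boxes of neighboring points of $B$ are joined by edges, and $x_n$ and $y_n$ lie in two of the boxes. The effective resistance between any two vertices of a cubic box of $\Z^3$ is bounded by an absolute constant. This follows from the usual finite-energy flow in a cone of $\Z^3$; see \cite[Ch.~2]{LP}. By Rayleigh's monotonicity and the triangle inequality, the resistance between $x_n$ and $y_n$ in $\Gamma_n-e_n$, with unit conductances, is at most a constant $R_0$.

Now let $kg+w$ be an equilibrium whose increments $\beta(x,y)=k\alpha(x,y)+w(y)-w(x)$ all lie in $[-\pi/2,\pi/2]$. Put $h=k\tilde g+w$. Give each edge of $\Gamma_n-e_n$ the conductance $\sin\beta/\beta\in[2/\pi,1]$, read as $1$ when $\beta=0$. The equilibrium equations say that $h$ is the potential of a current of strength $|\sin\beta(e_n)|$ between $x_n$ and $y_n$. So
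\[
|h(y_n)-h(x_n)|\le\frac\pi2R_0|\beta(e_n)|.
\]
Since $\beta(e_n)=h(y_n)-h(x_n)+2\pi k$, we obtain
\begin{equation}\label{obstruction}
2\pi|k|\le\Bigl(1+\frac\pi2R_0\Bigr)|\beta(e_n)| .
\end{equation}
If equilibria converged to $kg+f$ with $f\in C(K)$, we could write them as $kg+w^n$ with $w^n\to f$. All their increments would then tend to $0$, contradicting \eqref{obstruction}.
\end{proof}

Inequality \eqref{obstruction} gives more when $|k|$ is large. In that case, no sufficiently fine $\Gamma_n$ has an equilibrium in the winding class of $kg$ with all increments in $[-\pi/2,\pi/2]$. By Theorem~\ref{thm.main}, hypotheses (H1)--(H3) cannot all hold for these graphs, whatever time scale is chosen.

\end{document}
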